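\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\res}{\boldsymbol\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\pl}{\rho_\lambda}
\newcommand{\hv}{\widehat v}
\newcommand{\hB}{\widehat B}
\newcommand{\hb}{\widehat\beta}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title[Sharp guarantees for learning DAGs]{Sharp Guarantees for Learning Directed Acyclic Graphs by Penalized Least Squares}
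\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyze penalized least-squares estimators of a Gaussian directed acyclic graph (DAG) on $p$ nodes from $n$ samples, when the covariance matrix has bounded eigenvalues. If every ordering of the variables gives at most $d$ parents per node, we show that the supports for all orderings are recovered at the regularization level $\sqrt{(d+\log p)/n}$. This improves the level $\sqrt{d\log p/n}$ of Aragam, Amini and Zhou, and it is sharp. We then determine how many samples the global minimizer of the score needs to recover a DAG with equal error variances. For depth $h$, $s_0$ edges and minimum edge weight $b$, the answer is $\min\{s_0,h^2,h\sqrt p\}\,b^{-4}\log p$, up to constants. The upper bound needs no gap condition and also covers error variances that are nondecreasing along edges. Thus score minimization is minimax optimal at bounded depth, but it can need $p\log p$ samples on a DAG of in-degree two for which $\log p$ samples are enough.
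\end{abstract}

\maketitle

\section{Introduction}

A score-based method estimates a DAG by solving
\begin{equation}\label{eq:est}
\hB\in\argmin_{A\in\mathbb D}Q(A),
\end{equation}
where $\mathbb D$ is the set of weighted adjacency matrices of DAGs on $p$ nodes and $Q$ is a penalized loss. Many algorithms are designed to solve or approximate \eqref{eq:est}, so it matters how much data its exact solution requires. We answer this question, up to constants, for the least-squares score.

\subsection{Background}
Let $\X=[\x_1|\cdots|\x_p]$ have $n$ independent rows distributed as $X\sim N_p(0,\Sigma)$. For a matrix $A$ with columns $a_j$, the score is
\[
Q(A)=\sum_{j=1}^p\Big\{\tfrac12L_j(a_j)+\pl(a_j)\Big\},\qquad L_j(a)=\frac1n\norm{\x_j-\X a}_2^2,
\]
with a separable penalty $\pl(a)=\sum_k\pl(|a_k|)$. The target is a structural equation model
\begin{equation}\label{eq:sem}
X=B^TX+\varepsilon,\qquad B\in\mathbb D,\qquad \varepsilon\sim N_p\big(0,\diag(\sigma_1^2,\dots,\sigma_p^2)\big).
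\end{equation}
Each ordering of the variables gives one such representation of $\Sigma$. Restrictions on the $\sigma_j$ can single out one of them.

\subsection{Motivation}
Two questions guide the paper.
\begin{enumerate}
\item \emph{Uniform control.} The ordering chosen by \eqref{eq:est} depends on the data, so one wants guarantees for all $p!$ orderings at once. What does this cost, compared with a single regression?
\item \emph{Causal DAG learning.} When $B$ is identifiable, does $\hB$ recover it at the minimax sample size, under assumptions on $B$ and the eigenvalues of $\Sigma$ alone?
\end{enumerate}

\subsection{Previous work}
\citet{AAZ15} proved support recovery and deviation bounds uniformly over orderings for $\lambda\gtrsim\sqrt{(d+1)\log p/n}$, and attributed the factor $\sqrt d$ to uniformity. The structure behind their argument is developed in \citet{AAZ17}.

Equal error variances identify $B$ \citep{PB14}. \citet{CK25} showed that $B$ uniquely minimizes the total residual variance under the weaker assumption of nondecreasing variances. The finite-sample results that we know for recovering $B$ by score optimization \citep{GB13,AAZ15,AAZ19,CCZ24} assume a gap between the total residual variances of right and wrong orderings. Algorithms that build the ordering one node at a time need no such assumption \citep{CDW19,GTA22,DKY25,SKLP26}. \citet{GTA22} point out that optimality results for score-based learning are missing.

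\subsection{Contributions}
For the first question, the cost of uniformity is additive: $d\log p$ can be replaced by $d+\log p$ (Theorem~\ref{thm:supp}), and by nothing of smaller order (Proposition~\ref{prop:sharp}). The deviation bounds hold already at the usual level $\lambda\asymp\sqrt{\log p/n}$ (Theorem~\ref{thm:dev}).

For the second question, the answer is yes at bounded depth and no in general. Theorem~\ref{thm:dag} gives exact recovery without a gap condition, and Theorem~\ref{thm:lower} gives a matching lower bound for the estimator.

Section~\ref{sec:prelim} contains definitions, and Sections~\ref{sec:unif} and~\ref{sec:app} contain the results. Sections~\ref{sec:comp} and~\ref{sec:disc} compare them with earlier work and discuss their limits. The proofs are in Section~\ref{sec:proofs} and the appendices.

\subsection*{Notation and terminology}
We write $[p]_j=\{1,\dots,p\}\setminus\{j\}$ and $\norm u_\Sigma^2=u^T\Sigma u$. The projection onto the span of the columns $\X_T$ is $P_T$, and $P_T^\perp=I-P_T$. A set of nodes is \emph{ancestral} if it contains the parents of its members. Throughout, $p\ge2$, $\delta\in(0,1/2]$, and
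\[
\ell=\log(p/\delta),\qquad \eta=\sqrt{\ell/n}.
\]
The letters $c,C$ denote positive constants that depend only on the parameters $\kappa,\mu,\gamma$ of Section~\ref{sec:assume} and may change between occurrences. In a hypothesis, $c$ is sufficiently small and $C$ is sufficiently large.

\section{Preliminaries}\label{sec:prelim}

For $S\subset[p]_j$, let $\beta_j(S)\in\mathbb R^p$ be the population coefficient vector in the regression of $X_j$ on $X_S$. Let $m_j(S)$ be its support, $v_j(S)$ the residual variance, and $\res_j(S)=\x_j-\X\beta_j(S)$. The vector $\res_j(S)$ is independent of $\X_S$, and
\begin{equation}\label{eq:pyth}
\E(X_j-a^TX)^2=v_j(S)+\norm{a-\beta_j(S)}_\Sigma^2\qquad\text{if }\supp(a)\subset S.
\end{equation}
The sample version of $v_j(S)$ is $\hv_j(S)=\min\{L_j(a):\supp(a)\subset S\}$. The \emph{neighbourhood regression} estimator is
\[
\hb_j(S)\in\argmin_{\supp(a)\subset S}\ \tfrac12L_j(a)+\pl(a).
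\]

For an ordering $\pi$, let $S_j(\pi)$ be the set of predecessors of $j$. The representation \eqref{eq:sem} belonging to $\pi$ is the matrix $\widetilde B(\pi)$ with columns $\beta_j(S_j(\pi))$. The minimizer $\hB(\pi)$ of $Q$ among DAGs consistent with $\pi$ has columns $\hb_j(S_j(\pi))$. A statement about all pairs $(j,S)$ is therefore a statement about all orderings. As in \citet{AAZ15}, put $d=\max_{j,S}|m_j(S)|$, and let $\beta_{\min}(\Sigma)$ be the smallest magnitude of a nonzero entry of any $\beta_j(S)$.

\section{Uniform control}\label{sec:unif}

\subsection{Assumptions}\label{sec:assume}

\begin{condition}\label{c:eig}
The eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, where $\kappa\ge2$.
\end{condition}

This implies $1/\kappa\le v_j(S)\le\kappa$ and $\norm{\beta_j(S)}_2\le\kappa$.

\begin{condition}\label{c:pen}
There are constants $\mu,\gamma>0$ such that, for every $\lambda>0$:
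\begin{enumerate}
\item[(a)] $\pl$ is nondecreasing and subadditive, $\pl(0)=0$, and
\[
\mu\lambda\min(x,\lambda)\le\pl(x)\le\gamma\lambda(x+\lambda);
\]
\item[(b)] $\pl$ equals a constant $\bar\rho_\lambda\le\gamma\lambda^2$ on $[\gamma\lambda,\infty)$.
\end{enumerate}
\end{condition}

The MCP, SCAD, capped-$\ell_1$ and $\ell_0$ penalties satisfy both parts. The $\ell_1$ penalty satisfies (a).

\subsection{Support recovery}

\begin{thm}\label{thm:supp}
Assume Conditions~\ref{c:eig} and~\ref{c:pen}. Let $0<b\le\min\{1,\beta_{\min}(\Sigma)\}$ and
\[
C\sqrt{\frac{d+\ell}{n}}\le\lambda\le cb.
\]
With probability at least $1-\delta$, for all $j$ and $S\subset[p]_j$, the estimator $\hb_j(S)$ is unique, has support $m_j(S)$, and equals the least-squares fit on $m_j(S)$. In particular, $\supp\hB(\pi)=\supp\widetilde B(\pi)$ for every $\pi$.
\end{thm}

Thus $n\gtrsim(d+\log p)/b^2$ samples suffice. The lower limit on $\lambda$ cannot be reduced.

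\begin{prop}\label{prop:sharp}
Assume Condition~\ref{c:pen}. Let $d\ge1$, $p\ge\max\{C,2d+2\}$ and $n\ge Cd^2$. There is a $\Sigma$ with this value of $d$ and with $\kappa=3$ for which the following holds with probability at least $1/2$. For every $\lambda\le c\sqrt{(d+\log p)/n}$, there is a pair $(j,S)$ such that no minimizer $\hb_j(S)$ has support $m_j(S)$.
\end{prop}

\subsection{Deviation bounds}

\begin{thm}\label{thm:dev}
Assume Conditions~\ref{c:eig} and~\ref{c:pen}(a), $n\ge C(d+1)\ell$ and $\lambda\ge C\eta$. With probability at least $1-\delta$, for all $j$, $S$ and every minimizer $\hb_j(S)$,
\[
\norm{\hb_j(S)-\beta_j(S)}_2^2+\lambda\norm{\hb_j(S)-\beta_j(S)}_1\le C\Big(\lambda^2|m_j(S)|+\frac dn\Big).
\]
If $\lambda\ge C\sqrt{(d+\ell)/n}$, the term $d/n$ can be omitted.
\end{thm}

\subsection{Discussion}
With $\lambda\asymp\eta$, every column of every $\hB(\pi)$ has squared error $O(d\log p/n)$, the usual rate for one $d$-sparse regression. The corresponding bound in \citet[Section~4.3]{AAZ15} is $O(d^2\log p/n)$. Theorem~\ref{thm:supp} saves a factor $\min\{d,\log p\}$ in sample size over their Section~4.2. It also needs no lower bound on the concavity parameter of the MCP in terms of $\Sigma$.

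\section{Applications}\label{sec:app}

\subsection{Score-based and conditional independence learning}

\begin{cor}
On the event of Theorem~\ref{thm:supp}, every global minimizer $\hB$ has the support of $\widetilde B(\pi)$ for each ordering $\pi$ consistent with $\hB$. Moreover, for distinct $j,k\notin S$, the variables $X_j$ and $X_k$ are independent given $X_S$ if and only if the $k$th entry of $\hb_j(S\cup\{k\})$ is zero.
\end{cor}

Indeed, $\hB$ minimizes $Q$ among the DAGs consistent with such a $\pi$, and the independence holds exactly when $k\notin m_j(S\cup\{k\})$.

\subsection{Causal DAG learning}
From now on $d$ and $\beta_{\min}(\Sigma)$ play no role. Apart from the eigenvalue bound, the assumptions concern only the true DAG.

\begin{condition}\label{c:dag}
The model \eqref{eq:sem} holds, with $\sigma_k\le\sigma_j$ whenever $k\to j$. The DAG $B$ has at most $s_0$ edges, where $s_0\ge1$. Its directed paths have at most $h$ nodes, and its nonzero weights have magnitude at least $b\in(0,1]$.
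\end{condition}

Define
\begin{equation}\label{eq:H}
H=\min\{s_0,\ h^2,\ h\sqrt p\}.
\end{equation}

\begin{thm}\label{thm:dag}
Assume Conditions~\ref{c:eig}, \ref{c:pen} and~\ref{c:dag}, and let
\[
C\sqrt{\ell/n}\le\lambda\le cb^2/\sqrt H.
\]
With probability at least $1-\delta$, the global minimizer $\hB$ is unique, has the support of $B$, and equals the least-squares fit on that support.
\end{thm}

So $n\gtrsim Hb^{-4}\log p$ samples suffice. The choice $\lambda=C\eta$ requires no knowledge of $h$, $s_0$, $b$ or the in-degree. For fixed $b$ and polylogarithmic depth, a polylogarithmic sample is enough.

This sample size is also necessary for the estimator. Condition~\ref{c:eig} limits the number of edges to $\kappa^2p/b^2$, so the next result covers the whole range of $h$ and $s_0$, up to constants.

\begin{thm}\label{thm:lower}
Assume Condition~\ref{c:pen}. Let $0<b\le1/8$, $C\le h\le\min\{s_0,p\}$ and $s_0\le p/b^2$. There is a model with all $\sigma_j=1$, satisfying Condition~\ref{c:dag} and Condition~\ref{c:eig} with $\kappa=20$, that has the following property. If
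\[
n\le c\,Hb^{-4}\log p,
\]
then with probability at least $1/2$ there is no $\lambda\in(0,cb]$ for which a global minimizer has the support of $B$. For the $\ell_0$ penalty there is no such $\lambda$ in $(0,\infty)$. If $s_0\le p$, the model has in-degree at most two.
\end{thm}

The failure is simultaneous in $\lambda$, so tuning $\lambda$ from the data within these ranges does not help.

\section{Comparison}\label{sec:comp}

\emph{Gap conditions.} The recovery theorem in \citet[Section~5.2]{AAZ15} assumes that the total residual variance $\sum_jv_j(S_j(\pi))$ of every suboptimal ordering exceeds the minimum by a relative amount of order $\sqrt{(d+1)\log p/n}$. Swapping two adjacent variables changes this sum by at most $2\kappa$, while the sum is at least $p/\kappa$. Hence, unless all orderings tie, the assumption forces $n\gtrsim p^2\log p$ under Condition~\ref{c:eig}. For the same reason, a fixed relative gap, as in \citet{CCZ24} and \citet{CK25}, cannot hold for large $p$.

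\citet{AAZ19} obtain the sample size $s\log p$, where $s$ is the largest Markov blanket, again under a gap condition. For $h=s_0=p$, the model of Theorem~\ref{thm:lower} has bounded Markov blankets, and yet \eqref{eq:est} needs $n\gtrsim p\log p$. So for \eqref{eq:est} no bound of the form $s\log p$ holds without a further assumption. The same example shows that a restriction such as $p\lesssim n/\log n$ in \citet{GB13} cannot be avoided in the worst case.

\emph{Minimax rates.} Consider equal variances, fixed $\kappa$ and $s_0\ge p/2$. The forward algorithm of \citet{SKLP26} succeeds with $n\gtrsim b^{-4}\log p$; this follows from their bound because the in-degree is at most $\kappa^2/b^2$. No method does better \citep[see][]{DKY25}. To see this within our class, take $\lfloor p/2\rfloor$ disjoint edges of weight $b$. Reversing any one of them gives Kullback--Leibler divergence $b^4/2$, and Fano's inequality applies. Therefore $H$ is, up to constants, the factor by which score minimization falls short of the minimax sample size.

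\section{Discussions}\label{sec:disc}

Depth matters because the score adds up the nodes. Reversing a long chain changes the residual variances only near its ends, but it can save edges along its whole length. A forward algorithm detects the error at the first node and is not offered this trade.

Our results have limits. The constants depend on $\kappa$, unlike those of \citet{DKY25}, and we have not optimized this dependence. Theorem~\ref{thm:dag} does not cover minimum-trace DAGs with arbitrary error variances. Proposition~\ref{prop:sharp} and Theorem~\ref{thm:lower} are lower bounds for penalized least squares, and not for all estimators.

\section{Outline of proofs}\label{sec:proofs}

This section proves the upper bounds from six intermediate results, whose proofs are in Appendices~\ref{app:tech} and~\ref{app:dag}. The lower bounds are proved in Appendix~\ref{app:lower}.

We use two known facts. The first is Bernstein's inequality \citep[Section~2.8]{V18}. For independent copies $(Y_i,Z_i)$ of a centred Gaussian pair and $t\ge1$, with probability at least $1-2e^{-t}$,
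\begin{equation}\label{eq:bern}
\Big|\sum_{i=1}^k(Y_iZ_i-\E Y_iZ_i)\Big|\le C\sd(Y_1)\sd(Z_1)\big(\sqrt{kt}+t\big).
\end{equation}
In particular, $\chi_k^2\le C(k+t)$ with this probability. The second is Theorem~1 of \citet{RWY10}: with probability at least $1-Ce^{-cn}$, for all $u$,
\[
\norm{\X u}_2/\sqrt n\ge\tfrac14\norm u_\Sigma-9\big(\max_k\Sigma_{kk}\cdot\log p/n\big)^{1/2}\norm u_1 .
\]
Hence, if $n\ge C\ell$, the event $\mathcal E$ on which
\begin{equation}\label{eq:E}
\max_k\norm{\x_k}_2^2\le2\kappa n,\qquad \norm{\X u}_2/\sqrt n\ge c\norm u_2-C\eta\norm u_1\ \text{ for all }u
\end{equation}
has probability at least $1-\delta/4$. The hypotheses of each upper bound imply $n\ge C\ell$.

\subsection{Support recovery}
The vectors $\beta_j(S)$ can number about $p^d$. However, they can be approximated well by far fewer vectors. Put $\theta=(1-\kappa^{-2})^{1/2}$.

\begin{lemma}\label{lem:explore}
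Fix $j$. For each $S\subset[p]_j$ there are vectors $\beta^0,\beta^1,\dots$ with $\norm{\beta^r}_2\le\kappa$ and $\norm{\beta^r-\beta_j(S)}_2\le\kappa\theta^r$, such that $(\beta^0,\dots,\beta^r)$ takes at most $2^{dr}$ values as $S$ varies. If $b\le\min\{1,\beta_{\min}(\Sigma)\}$, then $\beta_j(S)$ itself takes at most $\exp\{Cd\log(e/b)\}$ values.
\end{lemma}

Chaining along these approximations gives uniform concentration. Put $D=\X^T\X/n-\Sigma$, $u_j(S)=e_j-\beta_j(S)$ and $\bar\eta=\sqrt{(d+\ell)/n}$.

\begin{lemma}\label{lem:chain}
If $n\ge d+\ell$, then with probability at least $1-\delta/2$, for all $j,k,S,S'$ and all $u\in\mathbb R^p$,
\begin{align}
|u_k(S')^TDu_j(S)|&\le C\bar\eta,\label{eq:chainA}\\
|u^TDu_j(S)|&\le C\big(\sqrt{d/n}\,\norm u_2+\eta\norm u_1\big).\label{eq:chainB}
\end{align}
\end{lemma}

The next lemma reduces every penalty in Condition~\ref{c:pen} to a comparison of subsets. It is a form of Maurey's random rounding argument \citep{P81}.

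\begin{lemma}\label{lem:round}
There are constants $c_0,C_0$ such that the following holds on $\mathcal E$. For every $T\subset[p]_j$ and every $a$ supported in $[p]_j$, there is a random set $T'\subset\supp(a)$ with
\[
\tfrac12L_j(a)+\pl(a)\ge\bar\rho_\lambda|T|+\E'\Big[\tfrac12\hv_j(T')+c_0\lambda^2|T'\setminus T|-C_0\lambda^2|T\setminus T'|\Big],
\]
where $\E'$ averages over $T'$ only. If $T'=T$ almost surely, then $\supp(a)=T$ and $\pl(a)=\bar\rho_\lambda|T|$.
\end{lemma}

\begin{lemma}\label{lem:node}
Let $T=m_j(S)$, and let the nonzero entries of $\beta_j(S)$ have magnitude at least $b$. Suppose that $\mathcal E$ holds, that $\eta\le\zeta\le cb$, and that
\begin{equation}\label{eq:partial}
|\x_k^TP^\perp_{T\setminus\{k\}}\res_j(S)|\le n\zeta\qquad\text{for all }k\in S.
\end{equation}
Then $\X_T$ has full column rank, and for all $T'\subset S$,
\[
\hv_j(T')-\hv_j(T)\ge cb^2|T\setminus T'|-C\zeta^2|T'\setminus T|.
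\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
We first verify \eqref{eq:partial} for all $(j,S)$, with $\zeta=C\bar\eta$. Let $T=m_j(S)$, $k\in S$ and $J=T\setminus\{k\}$. Since $\x_k-\res_k(J)$ lies in the span of $\X_J$,
\[
\x_k^TP_J^\perp\res_j(S)=\ip{\res_k(J),\res_j(S)}-\ip{P_J\res_k(J),P_J\res_j(S)}.
\]
The two residuals are uncorrelated, because $J\cup\{k\}\subset S$. So the first term has magnitude at most $Cn\bar\eta$ by \eqref{eq:chainA}.

Both residuals are independent of $\X_J$. Each projection therefore has squared norm at most $\kappa$ times a chi-squared variable with at most $d$ degrees of freedom. These variables depend on $S$ only through $\beta_j(S)$. By Lemma~\ref{lem:explore} and a union bound, with probability at least $1-\delta/4$ all of them are at most
\[
C\{d\log(e/b)+\ell\}\le Cn\bar\eta^2\log(e/b)\le Cn\bar\eta .
\]
The last step uses $\bar\eta\le b$ and $b\log(e/b)\le1$. This proves \eqref{eq:partial}.

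By Lemma~\ref{lem:node} and the limits on $\lambda$, the bracket in Lemma~\ref{lem:round} strictly exceeds $\frac12\hv_j(T)$ for every $T'\subset S$ other than $T$. So the objective is at least $\frac12\hv_j(T)+\bar\rho_\lambda|T|$. Equality forces $\supp(a)=T$ and $L_j(a)=\hv_j(T)$. Conversely, the least-squares fit on $T$ has objective at most this value.
\end{proof}

\subsection{Deviation bounds}
Given Lemma~\ref{lem:chain}, the argument follows the usual lines for concave penalties \citep{ZZ12}.

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Let $T=m_j(S)$, $s=|T|$, $u=\hb_j(S)-\beta_j(S)$ and $\varrho=\pl(u_{T^c})$. As $u$ is supported in $S$, Lemma~\ref{lem:chain} gives
\[
\ip{\res_j(S),\X u}/n=u^TDu_j(S)\le C(\xi\norm u_2+\zeta\norm u_1)
\]
with $(\xi,\zeta)=(\sqrt{d/n},\eta)$. By \eqref{eq:chainA} with $S'=\emptyset$, the same holds with $(\xi,\zeta)=(0,\bar\eta)$. Use the first pair for the first claim and the second pair for the second. In both cases $\epsilon=\zeta/\lambda$ is a sufficiently small constant or less.

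Comparing $\hb_j(S)$ with $0$ gives $\varrho\le\kappa$. Outside $T$, at most $\varrho/(\mu\lambda^2)$ entries of $u$ exceed $\lambda$ in magnitude, and the others have $\ell_1$ norm at most $\varrho/(\mu\lambda)$. Hence
\begin{equation}\label{eq:l1}
\norm u_1\le\sqrt s\norm u_2+C(\sqrt\varrho\,\norm u_2+\varrho)/\lambda .
\end{equation}
Insert this in \eqref{eq:E}. Since $\eta\sqrt s$ and $\epsilon$ are small and $\varrho\le\kappa$, we obtain $\norm{\X u}_2^2/n\ge c\norm u_2^2-C\epsilon^2\varrho$.

Comparing $\hb_j(S)$ with $\beta_j(S)$ and using subadditivity gives
\[
\frac{\norm{\X u}_2^2}{2n}+\varrho\le C(\xi\norm u_2+\zeta\norm u_1)+\pl(u_T).
\]
Here $\pl(u_T)\le\gamma\lambda(\sqrt s\norm u_2+\lambda s)$. By \eqref{eq:l1}, $\zeta\norm u_1\le\lambda\sqrt s\norm u_2+C\epsilon(\norm u_2^2+\varrho)$. Therefore
\[
\norm u_2^2+\varrho\le C(\xi+\lambda\sqrt s)\norm u_2+C\lambda^2s,
\]
so $\norm u_2^2+\varrho\le C(\lambda^2s+\xi^2)$. The $\ell_1$ bound follows from \eqref{eq:l1}.
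\end{proof}

\subsection{Causal DAG learning}\label{sec:dagproof}
Let $G$ be the true graph, with parent sets $T_j$, and let $\beta_j=\beta_j(T_j)$ be the columns of $B$. Note that $\sigma_j^2=v_j(T_j)$ and $|T_j|\le\kappa^2/b^2$. For another DAG $G'$ with parent sets $T_j'$, put
\[
K^-=\sum_j|T_j\setminus T_j'|,\qquad K_j=|T_j\triangle T_j'|,\qquad K=\sum_jK_j .
\]
With $a_j=\beta_j(T_j')$, $r_j=v_j(T_j')/\sigma_j^2$ and $\phi(r)=r-1-\log r$, define
\[
\Delta=\sum_j\norm{a_j-\beta_j}_2^2,\qquad\Phi=\sum_j\phi(r_j).
\]
We have $\Delta\ge b^2K^-$. Since $r_j\in[\kappa^{-2},\kappa^2]$, we also have $\phi(r_j)\asymp(r_j-1)^2\asymp(\log r_j)^2$.

The first step is a population inequality that takes the place of a gap condition.

\begin{lemma}\label{lem:depth}
For every DAG $G'$,
\[
\Delta\le Ch\sum_j|\log r_j|,\qquad\text{and hence}\qquad\Delta^2\le Ch^2\min\{K,p\}\,\Phi .
\]
If $K^-\ge1$, then also $\Phi\ge cb^4$.
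\end{lemma}

The second step shows that the noise in a comparison of scores scales with the number of changed edges, and not with $p$.

\begin{prop}\label{prop:sep}
If $n\ge CH/b^4$, then with probability at least $1-\delta/2$, every DAG $G'\ne G$ satisfies
\[
\sum_j\{\hv_j(T_j')-\hv_j(T_j)\}\ge c\,\frac{b^4(K^-)^2}{HK}-C\eta^2K .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
The limits on $\lambda$ imply $n\ge CH\ell/b^4$, so Proposition~\ref{prop:sep} applies. Given $A\in\mathbb D$, apply Lemma~\ref{lem:round} to each column with $T=T_j$. The random sets $T_j'$ form a subgraph $G'$ of $A$, which is acyclic. With
\begin{equation}\label{eq:Qstar}
Q^*=\tfrac12\sum_j\hv_j(T_j)+\bar\rho_\lambda\norm B_0,
\end{equation}
we obtain $Q(A)-Q^*\ge\E'F(G')$, where
\[
F(G')=\tfrac12\sum_j\{\hv_j(T_j')-\hv_j(T_j)\}+c_0\lambda^2K-(c_0+C_0)\lambda^2K^-.
\]
Clearly $F(G)=0$. For $G'\ne G$, the bound $\lambda\ge C\eta$ and the arithmetic--geometric mean inequality give
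\begin{align*}
F(G')&\ge c\frac{b^4(K^-)^2}{HK}+\frac{c_0}{2}\lambda^2K-(c_0+C_0)\lambda^2K^-\\
&\ge\frac{c_0}4\lambda^2K+\Big(\frac{c\,b^2}{\sqrt H}-(c_0+C_0)\lambda\Big)\lambda K^->0 .
\end{align*}
So $Q(A)\ge Q^*$, with equality only if $A$ has the support of $B$ and is a least-squares fit on it. That fit is almost surely unique, because $|T_j|\le n$, and its score is at most $Q^*$.
\end{proof}

\appendix

\section{Proofs of technical results}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:explore}}
Start with all variables, and repeatedly discard those that are in use but do not belong to $S$:
\[
S^0=[p]_j,\qquad S^{r+1}=S^r\setminus\big(m_j(S^r)\setminus S\big),\qquad\beta^r=\beta_j(S^r).
\]
Each step selects a subset of a set of size at most $d$. This gives the count $2^{dr}$.

Since $S\subset S^{r+1}\subset S^r$, \eqref{eq:pyth} shows that $f_r:=v_j(S)-v_j(S^r)$ equals $\norm{\beta_j(S)-\beta^r}_\Sigma^2$. The vector $\beta^{r+1}$ vanishes on the support of $\beta^r_{S^c}$, so
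\[
f_r-f_{r+1}=\norm{\beta^{r+1}-\beta^r}_\Sigma^2\ge\kappa^{-1}\norm{\beta^r_{S^c}}_2^2 .
\]
The restriction of $\beta^r$ to $S$ is a candidate for the regression on $S$. By \eqref{eq:pyth}, this gives $f_r\le\kappa\norm{\beta^r_{S^c}}_2^2$. Thus $f_{r+1}\le\theta^2f_r$. As $f_0\le\kappa$, the approximation bound follows.

If $\beta^r\ne\beta_j(S)$, then $\beta^r_{S^c}\ne0$, so $\norm{\beta^r-\beta_j(S)}_2\ge b$. Hence $\beta^r=\beta_j(S)$ as soon as $\kappa\theta^r<b$, which proves the last claim.

\subsection{Proof of Lemma~\ref{lem:chain}}
By Lemma~\ref{lem:explore}, we can write $u_j(S)=\sum_{r\ge0}z_r$ with $z_0=e_j-\beta^0$ and $z_r=\beta^{r-1}-\beta^r$. Here $z_r$ belongs to a deterministic set $\mathcal Z_{j,r}$ of at most $2^{dr}$ vectors, each of norm at most $C\theta^r$.

Let $\psi(t)=\sqrt{t/n}+t/n$, and fix $w\in\mathbb R^p$ and $t\ge1$. Apply \eqref{eq:bern} to $w^TDz$ for each $z\in\mathcal Z_{j,r}$, at level $t+(d+1)r$. The failure probabilities sum to at most $4e^{-t}$. Since $\psi(t+(d+1)r)\le(r+1)\psi(d+t)$, summing over $r$ gives
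\begin{equation}\label{eq:one}
\max_S|w^TDu_j(S)|\le C\norm w_2\,\psi(d+t)
\end{equation}
with probability at least $1-4e^{-t}$.

For \eqref{eq:chainA}, apply \eqref{eq:one} to all $j$, $k$ and $w\in\mathcal Z_{k,r}$, with $t=C\ell+(d+1)r$. Then sum over $r$ in the same way, and use $\psi(d+\ell)\le2\bar\eta$.

For \eqref{eq:chainB}, let $k_0=\lfloor d/\ell\rfloor+1$. Apply \eqref{eq:one}, with $t=Ck_0\ell\le C(d+\ell)$, to $1/2$-nets of the unit spheres of all coordinate subspaces of dimension $k_0$. These nets have at most $(5p)^{k_0}$ points in total. It follows that every $g=Du_j(S)$ satisfies $\norm{g_J}_2\le C_1\bar\eta$ whenever $|J|\le k_0$.

Now let $J=\{k:|g_k|>2C_1\eta\}$. Since $2k_0\ell\ge d+\ell$, this set has fewer than $k_0$ elements. So either $J$ is empty, or $d\ge\ell$ and $\norm{g_J}_2\le C_1\sqrt{2d/n}$. Splitting $u^Tg$ over $J$ and $J^c$ proves \eqref{eq:chainB}.

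\subsection{Proof of Lemma~\ref{lem:round}}
Let $t=\lambda\min\{1,\mu/(2\kappa)\}$. Form $a'$ from $a$ by the following independent changes, leaving the other entries as they are.
\begin{itemize}
\item If $k\notin T$ and $|a_k|<t$, let $a_k'=t\,\mathrm{sign}(a_k)$ with probability $|a_k|/t$, and $a'_k=0$ otherwise.
\item If $k\in T$ and $|a_k|<\gamma\lambda$, let $a_k'$ be $0$ or $2a_k$ with equal probability.
\end{itemize}
Put $T'=\supp(a')$. Since $\E'a'=a$, we have on $\mathcal E$ that
\[
\tfrac12\E'\hv_j(T')\le\tfrac12\E'L_j(a')\le\tfrac12L_j(a)+\kappa\sum_k\mathrm{var}(a_k').
\]
For $k\notin T$, we have $\kappa\,\mathrm{var}(a_k')\le\pl(|a_k|)/2$ and
\[
\pl(|a_k|)/2\ge\mu\lambda\min(|a_k|,t)/2=(\mu\lambda t/2)\Pr(k\in T').
\]
For $k\in T$ with $|a_k|<\gamma\lambda$, we have $\kappa\,\mathrm{var}(a_k')\le\kappa\gamma^2\lambda^2$, $\pl(|a_k|)\ge\bar\rho_\lambda-\gamma\lambda^2$ and $\Pr(k\notin T')\ge1/2$. The remaining $k\in T$ have penalty $\bar\rho_\lambda$. Summing proves the inequality, with $c_0=\mu t/(2\lambda)$ and $C_0=2(\kappa\gamma^2+\gamma)$. The last assertion is clear from the construction.

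\subsection{Proof of Lemma~\ref{lem:node}}
By \eqref{eq:E}, there is a constant $c'$ such that $\norm{\X u}_2^2\ge c'n\norm u_2^2$ whenever $\norm u_0\le2c'/\eta^2$. Also $|T|\le\kappa^2/b^2\le c'/\eta^2$, so $\X_T$ has full rank.

If $|T'\setminus T|>c'/\eta^2$, the claim holds for large $C$, because $\hv_j(T)\le2\kappa$ and $b^2|T|\le\kappa^2$. Suppose then that $|T'\setminus T|\le c'/\eta^2$.

Let $\hat a$ be the least-squares fit on $T$. For $k\in T$, the $k$th entry of $\hat a-\beta_j(S)$ is
\[
\x_k^TP^\perp_{T\setminus\{k\}}\res_j(S)\big/\norm{P^\perp_{T\setminus\{k\}}\x_k}_2^2,
\]
which has magnitude at most $\zeta/c'\le b/2$. The residual of $\hat a$ is $P_T^\perp\res_j(S)$. It is orthogonal to $\X_T$, and its inner product with $\x_k$ has magnitude at most $n\zeta$ for $k\in S\setminus T$. So for $a$ supported in $T'$ and $u=a-\hat a$,
\[
L_j(a)-\hv_j(T)\ge c'\norm u_2^2-2\zeta|T'\setminus T|^{1/2}\norm u_2\ge\frac{c'}2\norm u_2^2-\frac{2\zeta^2}{c'}|T'\setminus T|.
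\]
Finally, $\norm u_2^2\ge b^2|T\setminus T'|/4$.

\section{Auxiliary results for causal DAG learning}\label{app:dag}

We use the notation of Section~\ref{sec:dagproof}. If $S\subset[p]_j$ contains no descendant of $j$ in $G$, then $\varepsilon_j$ is independent of $X_{S\cup T_j}$, so
\begin{equation}\label{eq:nd}
v_j(S)=\sigma_j^2+\norm{\beta_j(S)-\beta_j}_\Sigma^2 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:depth}}
Fix a topological ordering of $G'$. Let $S_j\supset T_j'$ be the set of predecessors of $j$, and put $\omega_j=v_j(S_j)$ and $Z=\sum_j|\log r_j|$. For a set $U$ that is ancestral in $G$, factoring the determinant in two orders gives
\begin{equation}\label{eq:det}
\prod_{j\in U}v_j(S_j\cap U)=\det\Sigma_{UU}=\prod_{j\in U}\sigma_j^2 .
\end{equation}
Related identities underlie the identifiability proof of \citet{CK25}; here we need a quantitative consequence. Taking $U$ to be all nodes gives
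\begin{equation}\label{eq:d1}
\sum_j\log\frac{v_j(T_j')}{\omega_j}=\sum_j\log r_j\le Z,
\end{equation}
and the terms on the left are nonnegative. For general ancestral $U$, we then get
\begin{equation}\label{eq:cut}
\sum_{j\in U}\log\frac{v_j(S_j\cap U)}{\omega_j}=\sum_{j\in U}\Big\{\log\frac{v_j(T_j')}{\omega_j}-\log r_j\Big\}\le2Z .
\end{equation}
Again the terms on the left are nonnegative.

Let $t(j)\in\{1,\dots,h\}$ be the number of nodes on a longest directed path of $G$ that ends at $j$. The sets $U_t=\{j:t(j)\le t\}$ are ancestral. Put $S_j^*=S_j\cap U_{t(j)}$. Apply \eqref{eq:cut} to $U_t$, keep only the terms with $t(j)=t$, and sum over $t$. Since $\prod_j\omega_j=\prod_j\sigma_j^2$, this yields
\begin{equation}\label{eq:d2}
\sum_j\log\frac{v_j(S_j^*)}{\sigma_j^2}=\sum_j\log\frac{v_j(S_j^*)}{\omega_j}\le2hZ .
\end{equation}
The set $S_j^*$ contains no descendant of $j$. So by \eqref{eq:pyth} and \eqref{eq:nd}, the three steps in
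\[
\beta_j\ \longrightarrow\ \beta_j(S_j^*)\ \longrightarrow\ \beta_j(S_j)\ \longrightarrow\ a_j
\]
have squared $\Sigma$-norms $v_j(S_j^*)-\sigma_j^2$, $v_j(S_j^*)-\omega_j$ and $v_j(T_j')-\omega_j$. We have $x-y\le\kappa\log(x/y)$ for $0<y\le x\le\kappa$. Hence \eqref{eq:d1} and \eqref{eq:d2} give $\Delta\le15\kappa^2hZ$. At most $\min\{K,p\}$ of the $r_j$ differ from $1$, so the Cauchy--Schwarz inequality gives the second bound.

For the last claim we use the observation behind forward algorithms \citep{CDW19,GTA22}. Let $j$ be the first node in the ordering with $T_j\not\subset T_j'$. Then $S_j$ is ancestral in $G$ and omits $j$, so it contains no descendant of $j$. By \eqref{eq:nd}, $r_j\ge1+b^2/\kappa^2$.

\subsection{Proof of Proposition~\ref{prop:sep}}
\emph{Step 1: an identity.} Let $\y_j=\res_j(T_j)/\sigma_j$ and $\y_j'=\res_j(T_j')/v_j(T_j')^{1/2}$. Both are standard normal vectors. Put
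\[
\chi_j=\norm{P_{T_j}\y_j}_2^2,\qquad\chi_j'=\norm{P_{T_j'}\y_j'}_2^2,\qquad
\Lambda_j=\frac{\norm{\y_j'}_2^2-\norm{\y_j}_2^2}{n}+\log r_j .
\]
Then $n\hv_j(T_j)=\sigma_j^2(\norm{\y_j}_2^2-\chi_j)$ and $n\hv_j(T_j')=\sigma_j^2r_j(\norm{\y_j'}_2^2-\chi_j')$. Therefore
\begin{equation}\label{eq:id}
\frac{\hv_j(T_j')-\hv_j(T_j)}{\sigma_j^2}=\Lambda_j+\phi(r_j)+(r_j-1)\frac{\norm{\y_j'}_2^2-n-\chi_j'}{n}-\frac{\chi_j'-\chi_j}{n}.
\end{equation}
All terms vanish if $K_j=0$.

\emph{Step 2: the likelihood ratio.} Since $G'$ is acyclic, the coefficients $a_j$ and variances $v_j(T_j')$ define a Gaussian distribution. Its likelihood ratio against the true distribution is $\exp(-\frac n2\sum_j\Lambda_j)$, which has mean one. At most $p^{2K}$ graphs are at distance $K$ from $G$. By Markov's inequality and a union bound, with probability at least $1-\delta/4$,
\begin{equation}\label{eq:lr}
\sum_j\Lambda_j\ge-CK\eta^2\qquad\text{for every DAG }G'.
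\end{equation}
By Condition~\ref{c:dag}, the set $\{j:\sigma_j^2\le x\}$ is ancestral for each $x$. Give these nodes their true parents, and give every other node the parents $T_j'$. The result is a DAG at distance at most $K$ from $G$. Applying \eqref{eq:lr} to it gives $\sum_{j:\sigma_j^2>x}\Lambda_j\ge-CK\eta^2$. Integrating over $x\in(0,\kappa)$, we get
\begin{equation}\label{eq:lr2}
\sum_j\sigma_j^2\Lambda_j\ge-CK\eta^2 .
\end{equation}

\emph{Step 3: the remaining terms.} Fix $j$ and $T_j'\ne T_j$, and use \eqref{eq:bern} with $t=CK_j\ell$. At most $p^k$ sets $T_j'$ have $K_j=k$. So the bounds in this step hold for all $j$ and $T_j'$ with probability at least $1-\delta/4$. First,
\[
\big|\norm{\y_j'}_2^2-n-\chi_j'\big|/n\le C\big(\sqrt{K_j}\,\eta+K_j\eta^2+|T_j|/n\big).
\]
Here $|T_j|/n\le\eta$, because $|T_j|^2\le\kappa^4/b^4\le n$. As $|r_j-1|$ is bounded and $(r_j-1)^2\le C\phi(r_j)$, the third term in \eqref{eq:id} is at least $-\phi(r_j)/2-CK_j\eta^2$.

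Next, let $J=T_j\cap T_j'$. Then
\[
\chi_j'-\chi_j\le\norm{(P_{T_j'}-P_J)\y_j'}_2^2+\ip{P_J(\y_j'-\y_j),P_J(\y_j'+\y_j)}.
\]
The first term is chi-squared with at most $K_j$ degrees of freedom, so it is at most $Ct$. The vectors $\y_j'-\y_j$ and $\y_j'+\y_j$ are independent of each other and of $\X_J$. The entries of both have standard deviation at most $2$. Those of $\y_j'-\y_j$ have standard deviation $\nu\le2\norm{a_j-\beta_j}_\Sigma/\sigma_j$. Conditionally on $\X_J$, \eqref{eq:bern} bounds the second term by
\[
C\nu\big(\sqrt{|T_j|t}+t\big)\le C\big(\nu^2|T_j|+t\big).
\]
Combining these bounds with \eqref{eq:id} and \eqref{eq:lr2} gives
\begin{equation}\label{eq:almost}
\sum_j\{\hv_j(T_j')-\hv_j(T_j)\}\ge\frac{\Phi}{2\kappa}-CK\eta^2-CR,
\end{equation}
where $R=n^{-1}\sum_j|T_j|\,\norm{a_j-\beta_j}_2^2$.

\emph{Step 4: conclusion.} If $K^-=0$, then $G'$ contains $G$, so $T_j'$ contains $T_j$ and no descendant of $j$. Hence $a_j=\beta_j$ and $R=0$, and we are done.

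Let $K^-\ge1$. By \eqref{eq:almost}, it suffices to show, for a small constant $\epsilon$, that
\[
\Phi\ge c\,\frac{b^4(K^-)^2}{HK}\qquad\text{and}\qquad R\le\epsilon\Phi+CK/n .
\]
We use Lemma~\ref{lem:depth}, the bounds $\Delta\ge b^2K^-$ and $n\ge CH/b^4$, and
\[
R\le\min\big\{4\kappa^2s_0/n,\ \kappa^2\Delta/(b^2n)\big\}.
\]
\begin{itemize}
\item If $H=s_0$, then $\Phi\ge cb^4\ge cb^4K^-/H$, and $R\le4\kappa^2H/n\le\epsilon\Phi$.
\item If $H=h\sqrt p$, the geometric mean of $\Phi\ge cb^4$ and $\Phi\ge c\Delta^2/H^2$ gives $\Phi\ge cb^2\Delta/H$. So $\Phi\ge cb^4K^-/H$ and $R\le\epsilon\Phi$.
\item If $H=h^2$, then $\Phi\ge c\Delta^2/(HK)\ge cb^4(K^-)^2/(HK)$. Also $R\le C\sqrt{HK\Phi}/(b^2n)\le C\sqrt{\Phi K/n}\le\epsilon\Phi+CK/n$.
\end{itemize}
Since $K^-\le K$, this completes the proof.

\section{Lower bounds}\label{app:lower}

Both proofs use the following observation. Suppose that $p$ is large and that at least $p/2$ nodes are isolated, with unit variance. Over disjoint pairs $(j,k)$ of these nodes, the variables $\ip{\x_j,\x_k}/\norm{\x_k}_2$ are independent standard normals. So with probability at least $0.9$, one of them has square at least $\log p$. Fitting the edge $k\to j$ then lowers $\frac12L_j$ by at least $\log p/(2n)$. On this event the true support is not optimal whenever
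\begin{equation}\label{eq:small}
\bar\rho_\lambda<\log p/(2n).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $X_1=d^{-1/2}\sum_{i=2}^{d+1}X_i+\varepsilon$, where $\varepsilon,X_2,\dots,X_p$ are independent standard normals. This model has $\kappa=3$ and the required value of $d$. If $d\le\log p$, then \eqref{eq:small} holds and we are done. So let $d>\log p$. Then $d$ is large and $\lambda^2\le2c^2d/n$.

The variables $z_i=\ip{\x_i,\x_p}/\norm{\x_p}_2$, for $2\le i\le d+1$, and $z_0=\ip{\res,\x_p}/\norm{\x_p}_2$ are independent standard normals. With probability at least $1/2$,
\[
\sum_{i=2}^{d+1}\max(z_i,0)\ge d/3,\qquad\sum_{i=2}^{d+1}z_i^2\le2d,\qquad|z_0|\le\sqrt d/20,
\]
and the leading $(d+1)\times(d+1)$ block of $D$ has operator norm at most $C\sqrt{d/n}$ \citep[Section~4.7]{V18}.

Let $J=\{i\ge2:z_i<0\}$ and $S=J\cup\{p\}$, so that $m_1(S)=J$. Suppose that a minimizer $a=\hb_1(S)$ has $a_p=0$, and put $u=a-\beta_1(S)$. Comparing $a$ with $\beta_1(S)$ gives
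\[
\norm{\X u}_2^2/n\le2u^TDu_1(S)+2\gamma\lambda^2d .
\]
Hence $\norm u_2^2\le C(d/n+\lambda^2d)\le Cd^2/n\le1/400$. It follows that
\[
\frac{\ip{\x_p,\x_1-\X a}}{\norm{\x_p}_2}=z_0+d^{-1/2}\sum_{i=2}^{d+1}\max(z_i,0)-\sum_{i\in J}z_iu_i\ge\frac{\sqrt d}5 .
\]
Optimizing over $a_p$ lowers $\frac12L_1$ by at least $d/(50n)$, and adds at most $2\gamma c^2d/n$ to the penalty. For small $c$ this contradicts the optimality of $a$.

\subsection{Proof of Theorem~\ref{thm:lower}}
We construct $B$ together with a DAG $A$ that has about $H$ fewer edges and an expected loss only $O(b^4)$ larger.

\emph{Step 1: parameters.} Let $\tau$, $N=2^k$ and $q$ be the largest powers of two that do not exceed, respectively,
\[
h/100,\qquad\min\{\tau,\ s_0/h,\ p/h\},\qquad\max\big\{1,\ \tfrac1{64}\min(s_0/p,\ h/\sqrt p)\big\}.
\]
Put $w_0=4b$ and $w_1=4b\sqrt q$. Then
\begin{equation}\label{eq:par}
w_1\le\tfrac12,\quad q\le\tau,\quad Nq^2\le C\tau,\quad N\tau\le\frac p{100},\quad cH\le qN\tau\le\frac{s_0}{100}.
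\end{equation}
To check this, note that $N\tau\asymp\min\{h^2,s_0,p\}$. If $q=1$, then $s_0\le Cp$ or $h^2\le Cp$, so this minimum is of order $H$. If $q>1$, then $s_0>p$ and $h^2>p$. In that case $N\asymp p/h$ and $qN\tau\asymp\min\{s_0,h\sqrt p\}=H$. The other bounds follow from the definitions, $h\le p$ and $s_0\le p/b^2$.

\emph{Step 2: a DAG that nearly commutes with its transpose.} Take $N$ directed paths of equal length, with their nodes arranged in layers. A \emph{step} joins one layer to the next. The weights are assigned in the following order, and a weight of zero means no edge.
\begin{itemize}
\item \emph{Stages $s=0,\dots,k-1$.} Stage $s$ has steps $t=0,\dots,2\tau_s$, where $\tau_s=\lceil2^{(s-k)/2}\tau\rceil$. Paths $1,\dots,2^s$ have weight $w_0$. Paths $2^s+1,\dots,2^{s+1}$ have weight $w_0t/(2\tau_s)$. The rest have weight $0$.
\item \emph{Ramp.} Over $\tau$ steps, all weights rise linearly from $w_0$ to $w_1$.
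\item \emph{Plateau.} There are $4\tau$ layers joined by weights $w_1$.
\item The ramp and the stages are then repeated in mirror image.
\end{itemize}
Since $\sum_s(2\tau_s+1)\le5\tau+3k\le8\tau$, there are at most $22\tau$ layers. Let $W_0$ be the adjacency matrix. Its operator norm is $w_1\le1/2$. The matrix $W_0W_0^T-W_0^TW_0$ is diagonal, and its entries are the differences between consecutive squared weights. Also $\sum_s2^s/\tau_s\le3N/\tau\le3$. So by \eqref{eq:par},
\begin{equation}\label{eq:comm}
\norm{W_0W_0^T-W_0^TW_0}_F^2\le Cw_0^4\Big(1+\sum_s\frac{2^s}{\tau_s}\Big)+C\frac{Nw_1^4}{\tau}\le Cb^4 .
\end{equation}

Some weights of $W_0$ are smaller than $b$. We remove them by a change of basis within layers. Let $O_2=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. In the layers reached by steps $0,\dots,\tau_s-1$ of stage $s$, apply $O_2$ to each pair of paths $(i,i+2^s)$ with $i\le2^s$. Do the same in the mirror image. This defines an orthogonal matrix $O$, and we put $W=OW_0O^T$.

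The edges of $W$ still go from each layer to the next, and $W$ has the same operator norm as $W_0$ and satisfies \eqref{eq:comm}. Up to transposition, the blocks that have changed are
\[
\diag(w_0,0)\,O_2,\qquad O_2\diag(w_0,w)\,O_2\ \ (0<w<w_0/2),\qquad O_2\diag(w_0,w_0/2).
\]
The unchanged nonzero weights are at least $w_0/2$. So every nonzero entry of $W$ has magnitude at least $w_0/4=b$, and $W$ has in-degree at most two.

\emph{Step 3: edges that cancel under reversal.} Cut the plateau of each path into $\tau$ runs of four consecutive nodes $y_0\to y_1\to y_2\to y_3$. Let $F_0$ have one row $g^T=w_1e_{y_1}^T+e_{y_2}^T$ for each of the $N\tau$ runs. On the coordinates $(y_0,y_1,y_2,y_3)$,
\[
g^T(I-W)=(0,\ w_1,\ 1-w_1^2,\ -w_1),\qquad g^T(I-W^T)=(-w_1^2,\ 0,\ 1,\ 0),
\]
and both vectors vanish elsewhere. Let $F=O'F_0$, where $O'$ is block diagonal and its blocks are $q\times q$ orthogonal Hadamard matrices, with entries $\pm q^{-1/2}$. Add $N\tau$ source nodes and define
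\[
B=\begin{pmatrix}0&F(I-W)\\0&W\end{pmatrix},\qquad A=\begin{pmatrix}0&F(I-W^T)\\0&W^T\end{pmatrix}.
\]
Both are DAGs. The runs are disjoint, so
\[
\norm B_0-\norm A_0=qN\tau,\qquad\norm B_0\le47qN\tau\le s_0 .
\]
The new edges of $B$ have weights of magnitude at least $w_1/\sqrt q\ge b$. The depth is at most $22\tau+1\le h$. If $s_0\le p$, then $q=1$ and the in-degree is at most two. We have used at most $23N\tau\le p/2$ nodes, and we make the others isolated. Take all $\sigma_j=1$.

On the nodes used,
\[
I-B=\begin{pmatrix}I&-F\\0&I\end{pmatrix}\begin{pmatrix}I&0\\0&I-W\end{pmatrix},
\]
and $I-A$ has the same form with $W^T$ in place of $W$. The operator norm of $F$ is at most $1.12$, so Condition~\ref{c:eig} holds with $\kappa=20$.

\emph{Step 4: the two losses.} The matrix $V=(I-B)^{-1}(I-A)$ equals $(I-W)^{-1}(I-W^T)$ on the path nodes and is the identity elsewhere. On the path nodes,
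\[
VV^T-I=(I-W)^{-1}(W^TW-WW^T)(I-W)^{-T}.
\]
So $\norm{VV^T-I}_F^2\le Cb^4$ by \eqref{eq:comm}. The eigenvalues $\nu_i$ of $VV^T$ lie in $[1/9,9]$ and have product one. Hence
\[
\tr(VV^T-I)=\sum_i\phi(\nu_i)\le C\sum_i(\nu_i-1)^2\le Cb^4 .
\]
Let $a_j$ now denote the columns of $A$. The matrix $\X(I-B)$ has independent standard normal entries, and $\X(I-A)=\X(I-B)V$. So $\sum_j\{L_j(a_j)-L_j(\beta_j)\}$ has mean at most $Cb^4$ and variance at most $Cb^4/n$. The nonnegative variable $\sum_j\{L_j(\beta_j)-\hv_j(T_j)\}$ has mean at most $\norm B_0/n$. By the inequalities of Chebyshev and Markov, with probability at least $0.9$ we have, for all $\lambda$,
\begin{equation}\label{eq:AvsB}
Q(A)-Q^*\le C\big(b^4+qN\tau/n\big)-\bar\rho_\lambda\,qN\tau ,
\end{equation}
with $Q^*$ as in \eqref{eq:Qstar}.

\emph{Step 5: no value of $\lambda$ works.} Values of $\lambda$ that satisfy \eqref{eq:small} are excluded by the isolated nodes. For all other values, the right side of \eqref{eq:AvsB} is negative, because $p$ is large, $qN\tau\ge cH$ and $n\le cHb^{-4}\log p$. So $Q(A)<Q^*$. It remains to show that every matrix with the support of $B$ has score at least $Q^*$.

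For the $\ell_0$ penalty this is immediate. For a general penalty, if some $\lambda\le cb$ violates \eqref{eq:small}, then $\log p/n\le2\gamma c^2b^2$. Take $\delta=0.1$, so that $\eta/b$ is small. Given $\X_{T_j}$, the variable $\x_k^TP^\perp_{T_j\setminus\{k\}}\res_j(T_j)$ is centred normal with variance at most $\norm{\x_k}_2^2$, for each $k\in T_j$. Thus, with probability at least $0.9$, the event $\mathcal E$ holds and \eqref{eq:partial} holds for all $j$, with $S=T_j$ and $\zeta=C\eta$. Lemmas~\ref{lem:round} and~\ref{lem:node}, applied with $T'\subset T_j$, then give the required bound for every $\lambda\le cb$.

The three events used hold together with probability at least $0.7$, which completes the proof.

\end{document}
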